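\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathtools}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hm}{\mathscr H}
\newcommand{\leb}{\mathscr L}
\newcommand{\cont}{\mathfrak c}
\newcommand{\rest}{{\restriction}}
\newcommand{\si}{$\sigma$\nobreakdash-}
\DeclareMathOperator{\hdim}{\dim_{\mathsf{H}}}
\DeclareMathOperator{\tHD}{tHD}
\DeclareMathOperator{\supp}{supp}
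\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{Large sets that cannot be mapped onto cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric space \emph{maps onto the $k$-cube} if it admits a Lipschitz surjection
onto $[0,1]^k$. We study how large a Euclidean set must be to have this property.
For $2\leq k<n$ we construct a compact set in $\Rset^n$ that has positive
Hausdorff measure for the gauge $r^k(\log\frac1r)^{-a}$ whenever $a<\frac12$,
although all of its Lipschitz images in $\Rset^k$ are null. This cannot happen
for $a>1$, so the critical size exceeds $r^k$ by a power of the logarithm.
We also construct, in ZFC, a subset of $[0,1]^n$ of full outer measure that no
H\"older function maps onto an interval. This answers the set-theoretic questions
of Keleti, M\'ath\'e and Zindulka and refutes a conjecture of Urba\'nski without
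any additional axiom.
\end{abstract}

\maketitle

\section{Introduction}

Say that a metric space \emph{maps onto the $k$-cube} if it admits a Lipschitz
surjection onto $[0,1]^k$. Such a space has positive $k$-dimensional Hausdorff
measure. This paper is about the converse: how large does a subset of $\Rset^n$
have to be in order to map onto the $k$-cube?

\subsection*{Monotone spaces and cubes}
The main known tool for this question is monotonicity. A metric space is
\emph{monotone} if it can be linearly ordered so that the diameter of each order
interval is at most a fixed multiple of the distance between its endpoints. The
notion is due to Zindulka~\cite{Zin1}. On such a space the distribution function
of a Frostman measure is H\"older, and it can be composed with a Peano curve.
In this way Keleti, M\'ath\'e and Zindulka~\cite{KMZ} proved that a compact
monotone space of positive $k$-dimensional measure maps onto the $k$-cube.
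Using a theorem of Mendel and Naor~\cite{MN}, they deduced that so does every
analytic metric space of Hausdorff dimension greater than $k$.
See~\cite{ZinQ,BK} for extensions.

Monotonicity is a delicate property even for simple sets. Hru\v s\'ak, M\'atrai,
Nekvinda, Vlas\'ak and Zindulka~\cite{HMNVZ} examined it for graphs of continuous
functions. They showed that a monotone graph has \si finite length, and that the
graph of an absolutely continuous function need not be a countable union of
monotone sets. Their examples are limits of piecewise linear functions that
oscillate on finer and finer scales. We will use random functions of this kind
to obstruct all Lipschitz maps onto a cube, whether or not they come from an order.

Two problems are posed at the end of~\cite{KMZ}. One concerns compact sets of
dimension exactly $k$, the other sets that are not analytic. We treat them in turn.

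\subsection*{Compact sets}
For $k=n$ positive measure is enough. This was a problem of Laczkovich, recently
solved by G\'asp\'ar~\cite{Gas}. For $k<n$ the situation is different:
Vitushkin, Ivanov and Melnikov~\cite{VIM}, see also~\cite{Kel}, disproved a
conjecture of Kolmogorov by constructing a compact planar set of positive length
that does not map onto a segment.

To measure the room between such an example and the condition $\hdim E>k$,
consider the gauges
$$
  h_a(r)=r^k\bigl(\log\tfrac1r\bigr)^{-a}
$$
and the corresponding Hausdorff measures $\hm^{h_a}$. The condition
$\hm^{h_a}(E)>0$ gets stronger as $a$ grows. For $a>1$ it implies that a compact
set $E\subs\Rset^n$ has orthogonal projections of positive measure, and hence
maps onto the $k$-cube (Proposition~\ref{positive}). Projections are very special
Lipschitz maps, and one might expect nonlinear maps to need much less. Our first
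theorem shows that a power of the logarithm is needed in any case.

\begin{thm}\label{main1}
Let $2\leq k<n$. There is a compact set $E\subs\Rset^n$ such that
\begin{enum}
\item $\hm^{h_a}(E)>0$ for every $a<\frac12$,
\item $f(E)$ is Lebesgue null for every Lipschitz map $f:E\to\Rset^k$.
\end{enum}
\end{thm}

We know of no earlier Euclidean example that exceeds the critical size by a power
of the logarithm. Whether the critical exponent is $\frac12$, $1$, or in between
remains open.

\subsection*{Arbitrary sets}
Urba\'nski~\cite{Urb} defined the \emph{transfinite Hausdorff dimension} $\tHD X$
as the supremum of the small inductive dimensions of Lipschitz images of subsets
of $X$. He conjectured that $\tHD X\geq\lfloor\hdim X\rfloor-1$ whenever
$\hdim X$ is finite. In~\cite{KMZ} this is confirmed for analytic spaces and shown
to fail consistently. In particular, if fewer than continuum many meager sets
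cannot cover the line, then some set in $\Rset^n$ of dimension $n$ has no
uniformly continuous map onto a segment.

For uniformly continuous maps some hypothesis is necessary: in a model of
Corazza~\cite{Cor}, every Euclidean set of positive dimension has such a map.
Keleti, M\'ath\'e and Zindulka asked whether the Lipschitz version of their example
exists in ZFC, and whether ZFC at least refutes Urba\'nski's conjecture. The answer
to both questions is yes.

\begin{thm}[ZFC]\label{main2}
For every $n\geq1$ there is a set $A\subs[0,1]^n$ of outer Lebesgue measure $1$
such that $f(A)$ contains no interval for any H\"older function $f:A\to\Rset$.
In particular, $\hdim A=n$ and $\tHD A=0$.
\end{thm}

Thus all the statements (i), (ii), (ii$'$) and (iii) listed in the last section
of~\cite{KMZ} are theorems of ZFC.

\subsection*{Outline}
Section~\ref{sec:pre} fixes notation and records the positive result.
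In Section~\ref{sec:graph} we define a random graph in $\Rset^{k+1}$ that
oscillates on $m^2$ scales, with slope about $1/m$ on each.
Section~\ref{sec:cross} is the core of the proof of Theorem~\ref{main1}. We show
that in any Lipschitz image in $\Rset^k$, independent copies of the graph are forced
to cross on each of these scales. So many crossings are possible only if a fixed
portion of the mass is sent to a set of small volume. The counting is modelled on
Leighton's method for crossing numbers~\cite{Lei}, and the topological input is
the deleted join proof of the van Kampen--Flores theorem, see~\cite{Mat}.
Section~\ref{sec:compact} iterates the construction.

Theorem~\ref{main2} is proved in Section~\ref{sec:zfc}, which is independent of the
preceding ones. The transfinite recursion follows~\cite{KMZ}. Their set-theoretic
hypothesis is replaced by a combinatorial construction, based on a property of
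random codes known as list recoverability, see~\cite{Gur}.
Section~\ref{sec:Q} contains remarks and open problems.

\section{Preliminaries}\label{sec:pre}

Lebesgue measure in any dimension is denoted $\leb$, and $\#F$ is the cardinality
of $F$. We write $B(x,r)$ for a closed ball and $B(U,r)$ for the closed
$r$-neighborhood of a set $U$. If $R$ is a cube, $3R$ is the concentric cube with
three times the side. A Lipschitz or H\"older map from a subset of $\Rset^n$ to
$\Rset^k$ extends to a map of the same kind on a cube or on $\Rset^n$, as needed;
we use this without comment.

The following is a direct combination of known results. It is not used later.

\begin{prop}\label{positive}
If $E\subs\Rset^n$ is compact and $\hm^{h_a}(E)>0$ for some $a>1$, then $E$ maps
onto the $k$-cube.
\end{prop}
\begin{proof}
Frostman's lemma for general gauges~\cite[Section II]{Car} gives a nonzero measure
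$\mu$ on $E$ with $\mu(B(x,r))\leq h_a(r)$ for small $r$. As $a>1$, the energy
$\iint\abs{x-y}^{-k}\,d\mu\,d\mu$ is finite. By~\cite[Theorem 9.7]{Mattila}, the
projection of $\mu$ to almost every $k$-plane is absolutely continuous, so $E$ has
a projection of positive measure. By~\cite{Gas}, every measurable set of positive
measure in $\Rset^k$ maps onto the $k$-cube.
\end{proof}

It suffices to prove Theorem~\ref{main1} for $n=k+1$. Throughout
Sections~\ref{sec:graph}--\ref{sec:compact} we fix $k\geq2$ and put $d=k-1$.
The letters $C$ and $c$ stand for positive constants that depend only on $k$ and
may change from line to line.

\section{A random graph}\label{sec:graph}

\subsection*{Construction of the graph}
Let $m\geq2$ and $q\geq6$ be integers. Put
$$
  T=m^2,\qquad b=q^{2k},\qquad \tau_j=b^{-j},\qquad \delta=\tau_T/m.
$$
The hyperplanes $t_i\in\tau_j\Zset$ and $t_i-t_l\in\tau_j\Zset$ triangulate the
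cube $I=[0,1]^d$ into $d!\,\tau_j^{-d}$ congruent simplices. Denote this
triangulation by $\mc T_j$. Each of its simplices has $k$ vertices, and
$\mc T_{j+1}$ refines $\mc T_j$.

Let $\Lambda=\{0,\frac1q,\dots,\frac{q-1}q\}^2\subs\Rset^2$. A \emph{labelling}
$\omega$ assigns a label $\omega(j,v)\in\Lambda$ to each level $0\leq j<T$ and each
vertex $v$ of $\mc T_j$. Let $\Omega$ be the finite set of all labellings and
$\Prob$ the uniform probability on it. There are $b$ ways to choose the labels of
level $j$ at the vertices of a given simplex of $\mc T_j$.

Let $W_j:I\to\Rset^2$ be affine on each simplex of $\mc T_j$, with
$W_j(v)=\omega(j,v)$ at the vertices. Define
$$
  X_\omega(t)=\frac1m\sum_{j<T}\tau_jW_j(t),\qquad
  Y(\omega,t)=(t,X_\omega(t))\in\Rset^{k+1}.
$$
Note that $\abs{X_\omega}\leq2/m$. On $\Omega\times I$ we use the probability
measure $\lambda=\Prob\times\leb$ and the weight
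$$
  w(\omega,t)=\bigl(1+\norm{\nabla X_\omega(t)}\bigr)^k.
$$

\begin{lem}\label{weight}
$\int w^2\,d\lambda\leq C$.
\end{lem}
\begin{proof}
Fix $t$ outside all of the hyperplanes. The matrices $\tau_j\nabla W_j(t)$, $j<T$,
are independent and bounded by $C$. They have mean zero, because the expectation
of $W_j$ is a constant function. Since $T=m^2$, Hoeffding's inequality shows that
each entry of $\nabla X_\omega(t)$ has $2k$-th moment at most $C$.
\end{proof}

The next lemma says that for most $t$ the distribution of $X_\omega(t)$ is at
least one-dimensional, down to the scale $\delta$.

\begin{lem}\label{spread}
There is a Borel set $G\subs I$ with $\leb(I\setminus G)\leq CT/q$ such that
$$
  \Prob\bigl(X_\omega(t)\in B(x,r)\bigr)\leq Cmr
  \qquad\text{for all $t\in G$, $x\in\Rset^2$ and $r\geq\delta$.}
$$
\end{lem}
\begin{proof}
Let $t$ lie outside all of the hyperplanes, and let $\theta_1,\dots,\theta_k$ be
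its barycentric coordinates in the simplex of $\mc T_j$ containing it. Call $t$
\emph{bad for $j$} if $\abs{\sum_i\theta_iz_i}<q^{-k}$ for some nonzero
$z\in\Zset^k$ with $\max\abs{z_i}<q$.

Fix such a $z$ and let $p=\max\abs{z_i}$. If the $z_i$ are all positive or all
negative, then $\abs{\sum\theta_iz_i}\geq1$. Otherwise the affine function
$\sum\theta_iz_i$ has oscillation at least $p$ on the simplex, so the inequality
holds on a portion at most $Cq^{-k}/p$ of it. There are at most $Cp^{k-1}$ vectors
$z$ with a given $p$. Hence the points bad for $j$ have measure at most
$Cq^{-k}\sum_{p<q}p^{k-2}\leq C/q$. Let $G$ consist of the points outside the
hyperplanes that are bad for no $j<T$.

Fix $t\in G$ and put $\eps=q^{-k-1}$. For each $j$, the $b$ choices of the labels
that determine $W_j(t)$ give values at mutual distances at least $\eps$. We claim that
\begin{equation}\label{onelevel}
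  \Prob\bigl(W_j(t)\in B(x,u)\bigr)\leq Cu\qquad\text{for all $u\geq1/b$.}
\end{equation}
This is trivial for $u\geq1$. If $q^{-2}\leq u\leq1$, pick $i$ with
$\theta_i\geq1/k$ and fix the labels at the other vertices. The remaining label is
confined to a disc of radius $ku$, so the probability is at most
$C(q^{-2}+u^2)\leq Cu$. If $1/b\leq u\leq q^{-2}$, then by separation the
probability is at most $C(1+u/\eps)^2/b\leq C(1/b+q^2u^2)\leq Cu$.

Now let $S=mX_\omega(t)$ and $\tau_{j+1}\leq r\leq\tau_j$, where $j<T$. The tail
$\sum_{i\geq l}\tau_iW_i(t)$ ranges over a set of diameter at most $2\tau_l$.
Suppose that for two labellings the labels determining $S$ first differ at a level
$l<j$. Then the two values of $S$ differ by at least
$$
  \eps\tau_l-2\tau_{l+1}\geq(q-2)\tau_{l+1}>2r.
$$
Thus the event $S\in B(x,r)$ fixes these labels on all levels below $j$, which has
probability $b^{-j}=\tau_j$. It then confines $W_j(t)$ to a disc of radius
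$3r/\tau_j$. By~\eqref{onelevel}, $\Prob(S\in B(x,r))\leq Cr$. So this estimate
holds for all $r\geq\tau_T$, and the lemma follows.
\end{proof}

\section{Crossings of independent graphs}\label{sec:cross}

The goal of this section is the following estimate. It is essential that $\eta$
and $C$ do not depend on $m$ or $q$.

\begin{prop}\label{compress}
There is $\eta\in(0,1)$, depending only on $k$, with the following property.
For every $1$-Lipschitz map $f:\Rset^{k+1}\to\Rset^k$ there is a Borel set
$U\subs\Rset^k$ such that
$$
  \lambda\bigl(f\circ Y\in U\bigr)\geq\eta
  \qquad\text{and}\qquad
  \leb\bigl(B(U,s\delta)\bigr)\leq\frac{Cs^k}{T}\quad\text{for all $s\geq1$.}
$$
\end{prop}

\subsection*{A topological lemma}
Let $\Delta\in\mc T_j$ have vertices $v_1,\dots,v_k$ and barycentric coordinates
$\theta_1,\dots,\theta_k$. For $t\in\Delta$ write $\supp t=\{i:\theta_i(t)>0\}$.
Call a set $Z\subs\Delta\times\Delta$ \emph{large} if
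$$
  \sum\nolimits_is_i^{k-2}\geq c_0\tau_j^{k-2}
$$
whenever $Z$ is covered by finitely many cubes of $\Rset^{2d}$ with sides $s_i>0$.
Here $c_0\in(0,1)$ is a constant depending only on $k$, determined in the next
proof. For $k=2$, large just means nonempty.

A family of continuous maps $g_\gamma:\Delta\to\Rset^k$, indexed by
$\gamma\in\{1,2,3\}^k$, is \emph{compatible} if $g_\gamma(t)=g_{\gamma'}(t)$
whenever $\gamma$ and $\gamma'$ agree on $\supp t$. A pair $(\gamma,\gamma')$ is
\emph{disjoint} if $\gamma_i\neq\gamma_i'$ for all $i$. There are $6^k$ disjoint pairs.

\begin{lem}\label{topology}
For every compatible family there is a disjoint pair $(\gamma,\gamma')$ such that
$Z_{\gamma\gamma'}=\{(t,t'):g_\gamma(t)=g_{\gamma'}(t')\}$ is large.
\end{lem}
For $k=2$ this is the nonplanarity of the graph $K_{3,3}$, in the form that two
disjoint edges must meet.
\begin{proof}
By scaling we may take $\tau_j=1$. Let $V$ be the Euclidean plane
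$\Rset^3/\Rset(1,1,1)$ and $e_1,e_2,e_3\in V$ the images of the basis vectors. For
$y\in V$ let $\alpha(y)$ be the largest coordinate of $y$ minus the middle one. If
$l\neq l'$ are indices of a largest and a smallest coordinate, then
\begin{equation}\label{median}
  y=\alpha(y)e_l-\alpha(-y)e_{l'}.
\end{equation}

For $z=(z_1,\dots,z_k)\in V^k$ let $p(z)=\sum_i\alpha(z_i)$. If $p(z)>0$, put
$$
  t(z)=\frac1{p(z)}\sum_i\alpha(z_i)v_i,\qquad \phi(z)=p(z)\,g_\gamma(t(z)),
$$
where $\gamma_i$ is an index of a largest coordinate of $z_i$. If $p(z)=0$, put
$\phi(z)=0$. The index $\gamma_i$ is ambiguous only if $\alpha(z_i)=0$, so $\phi$
is well defined by compatibility. It is continuous on each of the closed cones on
which a fixed $\gamma$ can be used, and hence on $V^k$. Therefore
$$
  \Phi(z)=\bigl(\phi(z)-\phi(-z),\ p(z)-p(-z)\bigr)
$$
is an odd continuous map from the $2k$-dimensional space $V^k$ to $\Rset^{k+1}$.
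Let $Z_0$ be the set of its zeros on the unit sphere. By the Borsuk--Ulam theorem,
$Z_0$ meets every linear subspace of dimension $k+2$, i.e.~of codimension $k-2$.
A uniformly random such subspace meets a given ball of radius $s$ centered on the
sphere with probability at most $Cs^{k-2}$. Hence
\begin{equation}\label{crofton}
  \sum\nolimits_is_i^{k-2}\geq c\quad\text{for every cover of $Z_0$ by such balls,
  with radii $s_i$.}
\end{equation}

For a disjoint pair define
$\zeta_{\gamma\gamma'}(t,t')=
\bigl(\theta_i(t)e_{\gamma_i}-\theta_i(t')e_{\gamma_i'}\bigr)_{i\leq k}\in V^k$.
This map is affine and has norm at least $c$ on $\Delta\times\Delta$. So
$\zeta_{\gamma\gamma'}/\abs{\zeta_{\gamma\gamma'}}$ is $C$-Lipschitz there.

Let $z\in Z_0$. Then $p(z)=p(-z)$, and this number is positive by~\eqref{median}.
Choose indices $\gamma_i\neq\gamma_i'$ of a largest and a smallest coordinate of
each $z_i$. Then $(t(z),t(-z))\in Z_{\gamma\gamma'}$, and by~\eqref{median}
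$z=p(z)\,\zeta_{\gamma\gamma'}(t(z),t(-z))$. Thus $Z_0$ is covered by
$C$-Lipschitz images of the $6^k$ sets $Z_{\gamma\gamma'}$. If $c_0$ is small
enough and none of these sets is large, this contradicts~\eqref{crofton}.
\end{proof}

\subsection*{Cells and branches}
For the rest of the section fix a $1$-Lipschitz map $f$ and write $g=f\circ Y$.

A \emph{cell of level $j<T$} is a set $\Gamma=\Omega_\Gamma\times\Delta$, where
$\Delta\in\mc T_j$ and $\Omega_\Gamma$ is obtained by prescribing, for each $l<j$,
the labels of level $l$ at the vertices of the simplex of $\mc T_l$ that contains
$\Delta$. Thus $\Prob(\Omega_\Gamma)=\tau_j$. There are $d!\,\tau_j^{-k}$ cells of
level $j$, and they partition $\Omega\times I$ up to a null set.

Prescribing also the labels of level $j$ at the vertices of $\Delta$ splits
$\Gamma$ into $b$ \emph{branches}. Each branch is a union of cells of level $j+1$,
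provided $j+1<T$. Denote by $\Prob_\Gamma$ the distribution of a pair
$(\omega,\omega')$ of independent uniform elements of $\Omega_\Gamma$, and put
$$
  Z(\omega,\omega')=\{(t,t')\in\Delta\times\Delta:g(\omega,t)=g(\omega',t')\}.
$$

\begin{lem}\label{cross}
$\Prob_\Gamma\bigl(Z(\omega,\omega')\text{ is large}\bigr)\geq6^{-k}$ for every
cell $\Gamma$.
\end{lem}
\begin{proof}
For $\omega\in\Omega_\Gamma$, the restriction of $X_\omega$ to $\Delta$ is
determined by the labels $\omega(l,v)$ with $l\geq j$ and $v\in\Delta$. These are
independent and uniform. For each such $(l,v)$ and each
$\beta\in\{1,2,3\}^{\supp v}$ choose a label $\xi(l,v,\beta)$, all independently
and uniformly. For $\gamma\in\{1,2,3\}^k$ put
$$
  \omega_\gamma(l,v)=\xi(l,v,\gamma\rest\supp v).
$$
Since $\mc T_l$ refines $\mc T_j$, the value $W_l(t)$ at $t\in\Delta$ depends only
on the labels at vertices $v\in\Delta$ with $\supp v\subs\supp t$. Hence the maps
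$g_\gamma=g(\omega_\gamma,\cdot)$ on $\Delta$ form a compatible family. By
Lemma~\ref{topology}, for every outcome one of the $6^k$ disjoint pairs has a large
coincidence set.

If $(\gamma,\gamma')$ is disjoint, then $\omega_\gamma$ and $\omega_{\gamma'}$ use
distinct variables $\xi$. So $Z_{\gamma\gamma'}$ has the same distribution as
$Z(\omega,\omega')$ under $\Prob_\Gamma$, and the lemma follows.
\end{proof}

The graph need not have uniformly bounded slope. The weight $w$ compensates for this.

\begin{lem}\label{hit}
Let $\omega\in\Omega$, $t\in\Delta\in\mc T_j$ and $0<s\leq\tau_j$. The integral of
$w(\omega,\cdot)$ over
$$
  \{t'\in\Delta\cap B(t,s):\abs{g(\omega,t')-g(\omega,t)}<s\}
$$
is at least $cs^d$.
\end{lem}
\begin{proof}
Let $\Delta_u=t+(u/\tau_j)(\Delta-t)$ and $u_0=s/\sqrt d$. Then
$\Delta_{u_0}\subs\Delta\cap B(t,s)$. If $\abs{g(\omega,\cdot)-g(\omega,t)}<s$ on
$\Delta_{u_0}$, we are done because $w\geq1$.

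Otherwise let $u\leq u_0$ be the least number such that this function attains the
value $s$ on $\Delta_u$. Almost all of $\Delta_u$ lies in the set in question. We
have $\norm{\nabla_tg}^k\leq w$, so Morrey's inequality with exponent $k=d+1$ gives
$s^k\leq Cu\int_{\Delta_u}w$. As $u\leq s$, the lemma follows.
\end{proof}

\subsection*{Proof of Proposition~\ref{compress}}
Let $\nu$ be the image of the measure $w\,d\lambda$ under $g$. By
Lemma~\ref{weight} its total mass is at most $C$. Put $M=c_1T$, where $c_1>0$ will
be chosen at the end. The other constants in this proof, up to that point, do not
depend on $c_1$.

Consider the dyadic cubes $2^l\delta\,(z+[0,1)^k)$, where $l\geq0$ and
$z\in\Zset^k$. Call such a cube $R$ \emph{heavy} if $\nu(3R)>M\leb(R)$. There are
finitely many heavy cubes; let $\mc H$ be the family of the maximal ones. Add to
$\mc H$ all cubes of side $\delta$ that lie in no heavy cube. This gives a
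partition $\mc R$ of $\Rset^k$. Put
$$
  U=\bigcup\nolimits_{R\in\mc H}3R.
$$
The maximal function of $\nu$ exceeds $cM$ on every heavy cube. So the weak type
inequality gives
\begin{equation}\label{weak}
  \sum\nolimits_{R\in\mc H}\leb(R)\leq C/M.
\end{equation}
For $R\in\mc H$ the parent of $R$ is not heavy, so $\nu(3R)\leq2^kM\leb(R)$. For
the other $R\in\mc R$ we have $\nu(3R)\leq M\leb(R)$, and their triples have
bounded overlap. Together with~\eqref{weak} this yields
\begin{equation}\label{upper}
  \sum_{R\in\mc R}\frac{\nu(3R)^2}{\leb(R)}\leq CM.
\end{equation}
We will show that if $\nu(U)$ is small, then each of the $T$ levels contributes a
fixed amount to this sum.

Let $\Gamma=\Omega_\Gamma\times\Delta$ be a cell of level $j$. Call a pair
$(\omega,\omega')\in\Omega_\Gamma^2$ \emph{good} if
\begin{enumerate}[\rm(a)]
\item $Z(\omega,\omega')$ is large,
\item $\omega$ and $\omega'$ belong to different branches of $\Gamma$,
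\item $g(\omega,\Delta)$ meets no cube of $\mc R$ with side greater than $\tau_j$.
\end{enumerate}
Condition (b) fails with probability $1/b\leq\frac126^{-k}$. If (c) fails, the
offending cube belongs to $\mc H$, because $\delta\leq\tau_j$. Lemma~\ref{hit} with
$s=\tau_j$ then gives $\int_\Delta w\,\mathbf 1_U(g)\,dt\geq c\tau_j^d$. By
Markov's inequality, (c) fails with probability at most
$C\tau_j^{-k}\int_\Gamma w\,\mathbf 1_U(g)\,d\lambda$. Summing over the cells of
level $j$ and using Lemma~\ref{cross}, we get
$$
  \sum_\Gamma\tau_j^k\,\Prob_\Gamma(\text{good})\geq\tfrac12 6^{-k}-C\nu(U).
$$
So there is $c_2>0$, depending only on $k$, such that
\begin{equation}\label{manygood}
  \nu(U)\leq c_2\quad\Longrightarrow\quad
  \sum_{\Gamma\text{ of level }j}\tau_j^k\,\Prob_\Gamma(\text{good})
  \geq\tfrac14 6^{-k}\quad\text{for all $j<T$.}
\end{equation}

Next we estimate $\Prob_\Gamma(\text{good})$ from above. For $R\in\mc R$ let $s_R$
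be its side and
$$
  J(\omega,R)=\int_\Delta w(\omega,t)\,\mathbf 1_{3R}(g(\omega,t))\,dt.
$$
Suppose $s_R\leq\tau_j$. Tile $\Rset^d$ by cubes $Q$ of side $s_R$, and let
$N(\omega,R)$ be the number of those for which $g(\omega,Q\cap\Delta)$ meets $R$.
In each of them pick a point of $\Delta$ that is mapped into $R$, and apply
Lemma~\ref{hit} with $s=s_R$. The balls involved have bounded overlap, so
$$
  N(\omega,R)\,s_R^d\leq CJ(\omega,R).
$$

Let $(\omega,\omega')$ be good. If $(t,t')\in Z(\omega,\omega')$, then by (c) the
common value $g(\omega,t)=g(\omega',t')$ lies in some $R\in\mc R$ with
$s_R\leq\tau_j$. Hence $Z(\omega,\omega')$ is covered by a family that has
$N(\omega,R)N(\omega',R)$ cubes $Q\times Q'$ of side $s_R$ for each such $R$.
Since $k-2-2d=-k$, condition (a) gives
$$
  c_0\tau_j^{k-2}\leq\sum_{s_R\leq\tau_j}N(\omega,R)N(\omega',R)\,s_R^{k-2}
  \leq C\sum_{R\in\mc R}\frac{J(\omega,R)J(\omega',R)}{\leb(R)}.
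$$
Integrate this over the good pairs with respect to $\Prob\times\Prob$. These pairs
have measure $\tau_j^2\,\Prob_\Gamma(\text{good})$. For a branch $\Theta$, let
$\nu_\Theta$ be the image under $g$ of the restriction of $w\,d\lambda$ to
$\Theta$. By (b) we obtain
\begin{equation}\label{onecell}
  \tau_j^k\,\Prob_\Gamma(\text{good})\leq
  C\sum_{R\in\mc R}\frac1{\leb(R)}
  \sum_{\Theta\neq\Theta'}\nu_\Theta(3R)\,\nu_{\Theta'}(3R),
\end{equation}
where $\Theta$ and $\Theta'$ run over the branches of $\Gamma$.

Two points in different branches of a cell of level $j$ lie in the same branch on
every lower level, and in different cells on every higher level. Thus the sets
$\Theta\times\Theta'$ that occur in~\eqref{onecell}, for all cells of all levels,
are pairwise disjoint up to null sets. So the inner sums in~\eqref{onecell} add up
to at most $\nu(3R)^2$.

If $\nu(U)\leq c_2$, then~\eqref{manygood}, \eqref{onecell} and~\eqref{upper}
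therefore give $\frac146^{-k}T\leq CM=Cc_1T$. Choose $c_1$, depending only on $k$,
so small that this is false. Then $\nu(U)>c_2$, and the Cauchy--Schwarz inequality
with Lemma~\ref{weight} yields $\lambda(g\in U)\geq c_2^2/C$. Finally, the cubes of
$\mc H$ have sides at least $\delta$, so~\eqref{weak} gives
$\leb(B(U,s\delta))\leq Cs^k/T$ for $s\geq1$.
\qed

\section{A compact set with null Lipschitz images}\label{sec:compact}

In this section we prove Theorem~\ref{main1}. We first turn the random graph into
a finite set, and then place small copies of such sets at the points of one another.

\begin{lem}\label{finite}
There is $\eta_0\in(0,\frac12]$, depending only on $k$, such that for every large
integer $m$ there is a finite set $F\subs B(0,\frac13)\subs\Rset^{k+1}$ with the
following properties, where $\rho=(\#F)^{-1/k}$.
\begin{enum}
\item $\rho\leq\frac1{100}$ and $\log\frac1\rho\leq Cm^2\log m$.
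\item Distinct points of $F$ are at least $\rho$ apart.
\item $\#(F\cap B(x,r))\leq C(r/\rho)^k$ for all $x$ and all $r\geq\rho$.
\item For every $1$-Lipschitz map $f:\Rset^{k+1}\to\Rset^k$ there is $F'\subs F$
such that $\#F'\geq\eta_0\#F$ and $\leb\bigl(B(f(F'),\rho)\bigr)\leq C/m$.
\end{enum}
\end{lem}
\begin{proof}
Let $\eta$ be as in Proposition~\ref{compress}. Choose $q$ with $6\leq q\leq CT$ so
that the set $G$ of Lemma~\ref{spread} satisfies $\leb(I\setminus G)\leq\eta/2$.
Then $\log\frac1\delta\leq Cm^2\log m$, and $\delta\to0$ as $m\to\infty$.

We stack $m$ copies of the random graph. Let $e$ be the last basis vector of
$\Rset^{k+1}$, and for $0\leq i<m$ put
$$
  S_i(y)=\frac{y+ie/m}{4(k+2)}.
$$
Let $\sigma$ be the distribution of $S_i(Y(\omega,t))$, where $i$, $\omega\in\Omega$
and $t\in G$ are independent and uniform. It is supported in $B(0,\frac14)$.

Fix $t\in G$ and a ball of radius $r\geq\delta$. Since $\abs{X_\omega}\leq2/m$,
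there are at most $C(1+mr)$ values of $i$ for which $S_i(Y(\omega,t))$ can lie in
the ball. By Lemma~\ref{spread}, each of them contributes probability at most
$m^{-1}\min(1,Cmr)$. The total is at most $Cr$. The relevant values of $t$ have
measure at most $Cr^d$. Hence
\begin{equation}\label{frost}
  \sigma(B(x,r))\leq Cr^k\qquad\text{for all $r\geq\delta$.}
\end{equation}
Given a $1$-Lipschitz map $f$, apply Proposition~\ref{compress} to each of the $m$
maps $f\circ S_i$, and let $U$ be the union of the resulting sets. Since $T=m^2$,
\begin{equation}\label{stack}
  \sigma(f^{-1}(U))\geq\eta/2,\qquad
  \leb\bigl(B(U,s\delta)\bigr)\leq Cs^k/m\quad\text{for $s\geq1$.}
\end{equation}

Partition $\Rset^{k+1}$ into half-open cubes $Q$ of side $\delta$. At most
$\delta^{-k-1}$ of them have positive $\sigma$-measure. From each $Q$ select
$\lfloor\sigma(Q)\delta^{-k-2}\rfloor$ points of the lattice $\ell\Zset^{k+1}$,
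where $\ell=c\,\delta^{1+2/(k+1)}$. By~\eqref{frost} at most $C\delta^{-2}$ points
are needed from each cube, so this is possible if $c$ is small. Let $F$ be the set
of selected points. Then
$$
  (1-\delta)\delta^{-k-2}\leq\#F\leq\delta^{-k-2},\qquad
  \delta^{1+2/k}\leq\rho\leq2\delta^{1+2/k}.
$$
For large $m$ we get $F\subs B(0,\frac13)$, property (i), and
$\rho\leq\ell\leq\delta$. In particular (ii) holds.

Property (iii) follows from~\eqref{frost} if $r\geq\delta$. If
$\rho\leq r\leq\delta$, the number of lattice points in $B(x,r)$ is at most
$$
  C+C(r/\ell)^{k+1}\leq C+C\delta^{-2}(r/\delta)^{k+1}\leq C(r/\rho)^k.
$$

For (iv), let $F'$ consist of the points selected from the cubes that meet
$f^{-1}(U)$. By~\eqref{stack},
$\#F'\geq(\eta/2-\delta)\delta^{-k-2}\geq\frac\eta4\#F$ for large $m$. Moreover
$B(f(F'),\rho)\subs B(U,C\delta)$. So (iv) holds with $\eta_0=\eta/4$.
\end{proof}

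\subsection*{Construction of the set}
Let $\kappa=1+\eta_0/2$. For $j\geq1$ let $m_j=\lceil m_0j\kappa^j\rceil$, where
$m_0$ is a large constant depending only on $k$. Let $F_j$ and $\rho_j$ be given by
Lemma~\ref{finite} for $m=m_j$. Put
$$
  u_j=\kappa^{1/k}\rho_j,\qquad s_0=1,\qquad s_j=u_1\cdots u_j,
$$
and for $j\geq0$ define the compact sets
$$
  E_j=\Bigl\{\frac1{s_j}\sum_{i>j}s_{i-1}x_i:x_i\in F_i\Bigr\}.
$$
The required set is $E=E_0$. We have
\begin{equation}\label{selfsim}
  E_{j-1}=\bigcup_{x\in F_j}(x+u_jE_j),\qquad \#F_j\cdot u_j^k=\kappa.
\end{equation}
Since $u_j\leq\frac54\rho_j\leq\frac1{80}$, each $E_j$ lies in $B(0,0.34)$, and
$u_jE_j\subs B(0,0.425\rho_j)$. By Lemma~\ref{finite}(ii), the sets $x+u_jE_j$
in~\eqref{selfsim} are at least $u_j/10$ apart.

\begin{lem}\label{null}
$\leb(f(E))=0$ for every Lipschitz map $f:\Rset^{k+1}\to\Rset^k$.
\end{lem}
\begin{proof}
Let $v_j$ be the supremum of $\leb(f(E_j))$ over all $1$-Lipschitz maps
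$f:\Rset^{k+1}\to\Rset^k$. Then $v_j\leq1$, and by~\eqref{selfsim}
$v_{j-1}\leq\kappa v_j$.

Given a $1$-Lipschitz map $f$, take $F'\subs F_j$ as in Lemma~\ref{finite}(iv). The
sets $x+u_jE_j$ with $x\in F'$ are mapped into $B(f(F'),\rho_j)$. Each of the
others has an image of measure at most $u_j^kv_j$. Hence
$$
  v_{j-1}\leq(1-\eta_0)\kappa v_j+\frac C{m_j}
  \leq\Bigl(1-\frac{\eta_0}2\Bigr)v_j+\frac C{m_j}.
$$
The sequence $(v_j)$ is bounded and $(m_j)$ is nondecreasing, so iteration gives
$v_j\leq C/m_{j+1}$. Consequently $v_0\leq\kappa^jv_j\leq C/(j+1)$ for every $j$,
i.e.~$v_0=0$.
\end{proof}

\begin{lem}\label{big}
$\hm^{h_a}(E)>0$ for every $a<\frac12$.
\end{lem}
\begin{proof}
We may assume $a>0$. Let $\mu$ be the distribution of $\sum_is_{i-1}x_i$, where the
$x_i\in F_i$ are independent and uniform. Fixing $x_1,\dots,x_j$ determines a
\emph{piece of generation $j$}. It is a translate of $s_jE_j$ and has measure
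$s_j^k\kappa^{-j}$. Distinct pieces of generation $j$ are at least $s_j/10$ apart.

Let $s_j\leq r\leq s_{j-1}$. A ball of radius $r$ meets at most $C$ pieces of
generation $j-1$. By Lemma~\ref{finite}(iii), within each of them it meets at most
$C(r/s_j)^k$ pieces of generation $j$. Thus $\mu(B(x,r))\leq Cr^k\kappa^{-j}$.
On the other hand, by Lemma~\ref{finite}(i),
$$
  \log\tfrac1r\leq\sum_{i\leq j}\log\tfrac1{\rho_i}
  \leq Cj\,m_j^2\log m_j\leq Cj^4\kappa^{2j}.
$$
As $2a<1$, it follows that $\mu(B(x,r))\leq h_a(r)$ for all sufficiently small $r$.
The mass distribution principle finishes the proof.
\end{proof}

Theorem~\ref{main1} is the conjunction of Lemmas~\ref{null} and~\ref{big}.

\section{A set of full outer measure in ZFC}\label{sec:zfc}

We now prove Theorem~\ref{main2}; the notation of the previous sections is
released. The set will be built by a recursion of length $\cont$, the cardinality
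of the continuum. At each step we have to find a point in a given set of positive
measure while avoiding fewer than $\cont$ level sets of H\"older functions. In ZFC
one cannot argue that such a union is null. Instead we prepare continuum many
candidates for the point in such a way that each level set rules out only finitely
many of them.

Let $\mc C=\{0,1\}^\Nset$ carry the product measure and the metric $2^{-l}$, where
$l$ is the length of the longest common initial segment.

\begin{prop}\label{family}
There is a continuous map $x:\mc C\times\mc C\to\mc C$ with the following properties.
\begin{enum}
\item For every closed set $K\subs\mc C$ of positive measure there is $z\in\mc C$
such that $\{i\in\mc C:x(i,z)\in K\}$ has cardinality $\cont$.
\item For every H\"older function $f:\mc C\to\Rset$ there is a null set
$Y_f\subs\Rset$ such that $\{i\in\mc C:f(x(i,z))=y\}$ is finite for all
$y\notin Y_f$ and all $z\in\mc C$.
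\end{enum}
\end{prop}

The map is assembled from permutations provided by the next lemma.

\begin{lem}\label{code}
Let $m\geq1$ and $p\geq4$ be integers, let $q$ be a sufficiently large integer, and
let $H=\Zset/q\Zset$. There are permutations $\pi_s$ of $H^p$, $s\in\{0,1\}^m$, with
the following property. If $S\subs\{0,1\}^m$ and $L\subs H$ satisfy $\#S=p(p+1)$
and $\#L\leq q^{1-1/p}$, then the set
$$
  W(S,L)=\{w\in H^p:\text{the first letter of $\pi_s(w)$ is in $L$ for all $s\in S$}\}
$$
has at most $q^2$ elements.
\end{lem}
\begin{proof}
Choose functions $g_s:H^{p-1}\to H$ with all values independent and uniform. For
$h\in H$ and $w'\in H^{p-1}$ put $\pi_s(h,w')=(h+g_s(w'),w')$.

Fix $S$ and $L$. Call $w'$ \emph{admissible} if $(h,w')\in W(S,L)$ for some $h$.
This has probability at most $q\,(q^{-1/p})^{p(p+1)}=q^{-p}$, and these events are
independent for different $w'$. So the probability that at least $q$ words $w'$
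are admissible is at most $(q^{p-1})^qq^{-pq}=q^{-q}$. There are at most
$2^{2^m}2^q$ pairs $(S,L)$. Hence for large $q$ there is an outcome in which every
pair has fewer than $q$ admissible words.
\end{proof}

\subsection*{Proof of Proposition~\ref{family}}
Let $(p_m)_{m\geq1}$ be a sequence of integers $p_m\geq4$ in which each integer
$p\geq4$ occurs infinitely often. Recursively choose powers of two $q_m$ so large
that Lemma~\ref{code} applies to $m,p_m,q_m$ and that, with
$P_m=\prod_{l<m}q_l^{p_l}$,
\begin{equation}\label{growth}
  P_m\,q_m^{-3/p_m}\leq\frac1m,\qquad
  \frac{P_m^2\,2^{2^m}}{q_m}\leq\frac1m.
\end{equation}
Let $H_m$ and $\pi_{m,s}$ be the corresponding alphabets and permutations. Writing
each letter of $H_m$ with $\log_2q_m$ binary digits, identify $\mc C$ with
$\prod_mH_m^{p_m}$. For $z=(z_m)\in\prod_mH_m^{p_m}$ and $i\in\{0,1\}^\Nset$ define
$$
  x(i,z)=\bigl(\pi_{m,\,i\rest m}(z_m)\bigr)_{m\geq1}.
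$$
This map is continuous.

(i) For each $i$ the map $z\mapsto x(i,z)$ preserves measure. By Fubini's theorem
there is $z$ such that the closed set $\{i:x(i,z)\in K\}$ has positive measure, and
hence cardinality $\cont$.

(ii) Choose an integer $p\geq4$ and $D>0$ so that $f$ is H\"older with exponent
$4/p$ and constant $D$. Let $m$ be such that $p_m=p$, and drop the index $m$ from
$q_m$, $P_m$, $H_m$ and $\pi_{m,s}$. Let $u$ range over the $P$ possible values of
the first $m-1$ blocks. For $h\in H$ and $w\in H^p$ denote by $[u,h]$ and $[u,w]$
the cylinders of sequences that begin with $u$ followed by $h$ and by $w$,
respectively. Then
$$
  \operatorname{diam}f([u,h])\leq Dq^{-4/p},\qquad
  \operatorname{diam}f([u,w])\leq Dq^{-4}.
$$

Partition $\Rset$ into half-open intervals $J$ of length $Dq^{-4/p}$ and put
$$
  L(J)=\{h\in H:f([u,h])\cap J\neq\emptyset\text{ for some $u$}\}.
$$
Each set $f([u,h])$ meets at most two of the intervals, so $\sum_J\#L(J)\leq2Pq$.
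Call $J$ \emph{popular} if $\#L(J)>q^{1-1/p}$. Let $Y_m$ be the union of
\begin{enumerate}[\rm(a)]
\item all popular intervals,
\item all sets $f([u,\pi_s(w)])$, where $u$ is arbitrary, $S\subs\{0,1\}^m$ has
$p(p+1)$ elements, $s\in S$, and $w\in W(S,L(J))$ for some $J$ that is not popular
and has $L(J)\neq\emptyset$.
\end{enumerate}
There are at most $2Pq^{1/p}$ popular intervals, and at most $2Pq$ intervals with
$L(J)\neq\emptyset$. So Lemma~\ref{code} and~\eqref{growth} give
$$
  \leb(Y_m)\leq2Pq^{1/p}\cdot Dq^{-4/p}
  +P\cdot2^{2^m}\cdot p(p+1)\cdot2Pq\cdot q^2\cdot Dq^{-4}
  \leq\frac{2D(1+p(p+1))}m.
$$
Let $Y_f$ be the set of points that belong to $Y_m$ for all but finitely many $m$
with $p_m=p$. By Fatou's lemma, $Y_f$ is null.

Suppose that $f(x(i,z))=y$ for $p(p+1)$ distinct values of $i$. Let $m$ with
$p_m=p$ be so large that their restrictions $i\rest m$ are distinct, and let $S$ be
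the set of these restrictions. Let $J$ be the interval containing $y$. For each
$s\in S$ there is $u$ with $y\in f([u,\pi_s(z_m)])$. In particular the first letter
of $\pi_s(z_m)$ is in $L(J)$, so $z_m\in W(S,L(J))$. Thus $y\in Y_m$, by (a) if $J$
is popular and by (b) otherwise. Hence $y\in Y_f$.
\qed

\subsection*{Proof of Theorem~\ref{main2}}
Let $(f_\alpha,U_\alpha)$, $\alpha<\cont$, list all pairs of a H\"older function
$\mc C\to\Rset$ and a nonempty open interval. Let $K_\alpha$, $\alpha<\cont$, list
all closed subsets of $\mc C$ of positive measure. We choose points $y_\alpha$ and
$x_\alpha$ by recursion.

The set $U_\alpha\setminus Y_{f_\alpha}$ has cardinality $\cont$, so we can pick
$$
  y_\alpha\in U_\alpha\setminus
  \bigl(Y_{f_\alpha}\cup\{f_\alpha(x_\beta):\beta<\alpha\}\bigr).
$$
By Proposition~\ref{family}(i) there is $z$ such that $x(i,z)\in K_\alpha$ for
$\cont$ many $i$. By Proposition~\ref{family}(ii), for each $\beta\leq\alpha$ only
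finitely many $i$ satisfy $f_\beta(x(i,z))=y_\beta$. Fewer than $\cont$ values of
$i$ are excluded in this way. So there is $x_\alpha\in K_\alpha$ with
$f_\beta(x_\alpha)\neq y_\beta$ for all $\beta\leq\alpha$.

The set $A_0=\{x_\alpha:\alpha<\cont\}$ meets every $K_\alpha$, and
$y_\alpha\notin f_\alpha(A_0)$ for every $\alpha$. Hence no H\"older function on
$\mc C$ maps $A_0$ onto a set containing an interval.

Let $\psi:\mc C\to[0,1]^n$ deal the binary digits of a sequence cyclically to the
$n$ coordinates. This map is H\"older and measure preserving. Put $A=\psi(A_0)$.
If $K\subs[0,1]^n$ is compact and has positive measure, then $\psi^{-1}(K)$ is one
of the sets $K_\alpha$, so $A$ meets $K$. Thus $A$ has outer measure $1$.
A H\"older function on $A$ extends to a H\"older function $f$ on $[0,1]^n$, and
$f(A)=(f\circ\psi)(A_0)$ contains no interval.

Finally, let $\phi$ be a Lipschitz map of a subset of $A$ onto a metric space $Z$,
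and let $z_0\in Z$. The distance from $\phi(\cdot)$ to $z_0$ extends to a Lipschitz
function on $A$, so it omits arbitrarily small positive values. Hence $z_0$ has
arbitrarily small clopen neighborhoods. Thus $Z$ is zero-dimensional and $\tHD A=0$.
\qed

\section{Remarks and questions}\label{sec:Q}

\subsection*{Monotone subsets}
A set is \emph{\si monotone} if it is a countable union of monotone sets. As
recalled in~\cite{HMNVZ}, each Borel set in $\Rset^n$ has a \si monotone subset of
full Hausdorff dimension. Nothing similar holds for measure, even for the large
set of Theorem~\ref{main1}.

\begin{coro}
Every \si monotone subset of the set $E$ of Theorem~\ref{main1} has
$k$-dimensional Hausdorff measure zero.
\end{coro}
\begin{proof}
Otherwise $E$ has a monotone subset of positive measure. Its closure is monotone
by~\cite[Corollary 2.6]{NZ}, so it maps onto the $k$-cube
by~\cite[Corollary 2.2]{KMZ}. An extension of this map contradicts
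Theorem~\ref{main1}(ii).
\end{proof}

Every subset of the line is monotone. So Theorem~\ref{main2} with $n=1$ shows, in
ZFC, that compactness cannot be dropped from~\cite[Corollary 2.2]{KMZ}.

\subsection*{The critical exponent}
Let $a(k,n)$ be the infimum of the exponents $a$ such that every compact
$E\subs\Rset^n$ with $\hm^{h_a}(E)>0$ maps onto the $k$-cube. By G\'asp\'ar's
theorem $a(k,k)\leq0$, whereas Theorem~\ref{main1} and Proposition~\ref{positive}
give
$$
  \tfrac12\leq a(k,n)\leq1\qquad\text{for $2\leq k<n$.}
$$
Our method needs $k\geq2$, since it rests on crossings of graphs of dimension $k-1$.
The exponent $\frac12$ comes from Lemma~\ref{weight}: a graph can afford slope
$1/m$ on $m^2$ scales, but not on many more. We have no proof that this limitation
applies to other constructions.

\begin{question}
Is $a(k,n)=\frac12$ whenever $2\leq k<n$?
\end{question}

\subsection*{Other moduli of continuity}
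Theorem~\ref{main2} covers all H\"older functions at once, and by Corazza's result
it cannot cover all uniformly continuous ones in ZFC. Our proof uses the H\"older
condition to keep the number $p(p+1)$ bounded for each given function.

\begin{question}
Let a modulus of continuity be given. Can one construct in ZFC a set of reals of
positive outer measure that no function with this modulus maps onto an interval?
\end{question}

\end{document}
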